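\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tE}{\mathtt{E}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The exact price of breaking information cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wrong information cascades break if a few agents act on their private signal alone. For two equally likely states and symmetric binary signals, Peres, R\'acz, Sly, and Stuhl showed that the best error probability at time $t$ is $\kappa_\star/t$ to first order. We replace this by an integral test that decides which error curves are achievable. In particular, the optimal constant is attained, and the optimal rate to second order is $\frac{\kappa_\star}{t}\bigl(1-\frac{1}{2\log t}\bigr)$. The test holds for two states with any prior and any finite signal distributions of full support, and for urns with any number of colors. For general models with finitely many states and signals we find the optimal constant up to a factor of $2$ when revealers announce the maximum likelihood state. We also prove the conjecture of Peres et al.\ on the minimal expected number of errors until time $t$, and we determine this number up to an additive constant.
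\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that travelers arrive one at a time at a square with several restaurants, one of which is better than the others. Each traveler has read an unreliable review and can see where the earlier travelers went. Once one restaurant has a large enough lead, no single review outweighs it, and everybody goes there. These later choices carry no information, so an early mistake is never corrected. This is an \emph{information cascade}, in the sense of Banerjee~\cite{Ban} and of Bikhchandani, Hirshleifer, and Welch~\cite{BHW}.

A traveler who ignores the crowd and trusts her review is more likely to eat badly, but her choice informs everyone after her. Peres, R\'acz, Sly, and Stuhl~\cite{PRSS} call such agents \emph{revealers}, and they let agent $t$ be a revealer with probability $p_t$. In their model there are two equally likely states, and a signal names the correct one with probability $a/(a+b)$, where $a>b>0$. They proved that the error probability $\tE_t$ of agent $t$ satisfies
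\begin{equation}\label{eq:prss}
\inf_{\{p_t\}}\limsup_{t\to\infty}t\tE_t=\kappa_\star(a,b):=\left(1+\frac{a/b-1}{\log(a/b)}\left(\log\frac{a/b-1}{\log(a/b)}-1\right)\right)^{-1}.
\end{equation}
This leaves open whether $\tE_t\le\kappa_\star/t$ is achievable, and more generally what happens at the threshold. They also asked about models with more states, general priors, and general signals, and they made a conjecture about the total number of errors.

We describe the threshold completely, in a class of models much larger than the original one. We bound the optimal constant in general finite models, and we prove the conjecture in a sharp form.

\subsection{Model and main results}\label{sec:model}

The state $\theta\in[k]=\{1,\dots,k\}$, where $k\ge2$, has a prior $\pi$ of full support. Given $\theta=i$, the private signals $X_1,X_2,\dots$ are i.i.d.\ with law $\varphi_i$ on a finite set, and $\varphi_i(x)>0$ for all $i$ and $x$. Player $t$ sees $X_t$ and the earlier guesses $Z_1,\dots,Z_{t-1}$, and announces a guess $Z_t\in[k]$. Independently of everything else, she is
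\begin{itemize}
\item a \emph{revealer} with probability $p_t$, in which case $Z_t=r(X_t)$ for a fixed map $r$;
\item a \emph{Bayesian} otherwise, in which case $Z_t$ is a maximum a posteriori (MAP) estimate of $\theta$.\footnote{Ties are broken by any commonly known deterministic rule. Breaking ties by a fair coin is covered too, since the coin can be made part of the signal.}
\end{itemize}
The \emph{policy} $\{p_t\}$ is commonly known, but the players' types are hidden. The most natural choice of $r$ is a \emph{maximum likelihood rule}, meaning that $r(x)$ maximizes $i\mapsto\varphi_i(x)$, but we allow any $r$. Let $\mu_i$ be the law of $r(X_1)$ given $\theta=i$. We assume that $\mu_1,\dots,\mu_k$ are distinct, and we write
\[
\tE_t:=\p(Z_t\ne\theta),\qquad \rho:=\p(r(X_1)\ne\theta)>0 .
\]

For $\lambda\in[0,1]$ let $h_\lambda(u,v):=\lambda u+(1-\lambda)v-u^\lambda v^{1-\lambda}\ge0$, with $h_\lambda(0,0)=0$. For $i\neq j$ and any $m\in[k]$ define
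\[
f^m_{ij}(\lambda):=\sum_{z\ne m}h_\lambda\bigl(\mu_i(z),\mu_j(z)\bigr).
\]
This measures how well revealers separate $i$ from $j$ while the Bayesians herd on $m$. It vanishes at $0$ and $1$. It is strictly concave, because $\mu_i$ and $\mu_j$ differ in at least two coordinates. Let $\lambda_{ij}\in(0,1)$ be the maximizer of $f^j_{ij}$, and set
\begin{equation}\label{eq:kappa}
F:=\min_{i\ne j}f^j_{ij}(\lambda_{ij}),\qquad F_{1/2}:=\min_{i\ne j}f^j_{ij}(1/2),\qquad \kappa:=\frac{\rho}{F}.
\end{equation}
We call the model \emph{regular} if
\begin{equation}\label{eq:regular}
\lambda_{ij}+\lambda_{ji}\ge1\ \text{ for all } i\ne j,\qquad\text{and}\qquad f^m_{ij}(\lambda_{ij})>F\ \text{ for all distinct } i,j,m .
\end{equation}

For example, suppose that $\mu_i(z)=b_z+c\mathbf 1_{\{z=i\}}$ with $b_z,c>0$. Then $f^j_{ij}(\lambda)=h_\lambda(b_i+c,b_i)$. Its derivative at $1/2$ is positive, since the logarithmic mean exceeds the geometric mean, so $\lambda_{ij}>1/2$. Moreover, $f^m_{ij}(\lambda)=f^j_{ij}(\lambda)+h_\lambda(b_j,b_j+c)$ for $m\notin\{i,j\}$. Hence all inequalities in~\eqref{eq:regular} are strict, and these models are regular, as are their small perturbations. There are two main cases.
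\begin{itemize}
\item \emph{Two states.} The laws $\mu_i$ have this form whenever $k=2$ and $\mu_1(1)>\mu_2(1)$. This covers every prior and every pair of signal distributions, with $r$ a maximum likelihood or MAP rule. In the model of~\cite{PRSS} we get $\kappa=\kappa_\star(a,b)$, because $\max_\lambda h_\lambda(a,b)=b/\kappa_\star(a,b)$.
\item \emph{Urns with $k$ colors.} The signal is a draw from an urn with $a$ balls of color $\theta$ and $b<a$ balls of each other color, and $r(x)=x$. Here $\kappa=(k-1)\kappa_\star(a,b)$ for every prior.
\end{itemize}

Our main result identifies the achievable error curves.

\begin{theorem}\label{thm:test}
Let $g_t>0$ satisfy $\liminf_t tg_t>0$ and $\sum_t g_t^2<\infty$, and let $G_t:=\kappa^{-1}\sum_{s\le t}g_s$. In a regular model, there is a policy with $\tE_t\le g_t$ for all large $t$ if and only if
\begin{equation}\label{eq:test}
\sum_{t=1}^\infty G_t^{-3/2}e^{-G_t}<\infty .
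\end{equation}
The ``only if'' part holds in every model, regular or not.
\end{theorem}

For $g_t=\gamma/t$ the series converges exactly when $\gamma\ge\kappa$. This gives~\eqref{eq:prss}, extends it to all regular models, and shows that the infimum is attained. If $g_t=\frac\kappa t(1-\frac{\gamma}{\log t})$ for large $t$, the terms of the series are of order $t^{-1}(\log t)^{\gamma-3/2}$. Hence in a regular model
\[
\inf_{\{p_t\}}\limsup_{t\to\infty}\,(t\tE_t-\kappa)\log t=-\frac{\kappa}{2}.
\]
Further terms follow in the same way. For instance,
\[
\tE_t\le\frac{\kappa}{t}\left(1-\frac1{2\log t}+\frac{\gamma}{\log t\,\log\log t}\right)
\]
is achievable for all large $t$ if and only if $\gamma>1$.

Without regularity we obtain the optimal constant up to a factor that does not depend on the model.

\begin{theorem}\label{thm:general}
In every model in which $r$ is a maximum likelihood rule,
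\[
\kappa\le\inf_{\{p_t\}}\limsup_{t\to\infty}t\tE_t\le\frac{\rho}{F_{1/2}}\le2\kappa .
\]
For an arbitrary $r$ the same holds with the last two expressions multiplied by $4$.
\end{theorem}

The bounds $\kappa$ and $\rho/F_{1/2}$ merge for weak signals. Indeed, let $L:=\max_{i,j,x}\log(\varphi_i(x)/\varphi_j(x))$. As $L\to0$ we have $h_\lambda(u,v)=(\frac12+O(L))\lambda(1-\lambda)v\log^2(u/v)$ for $|\log(u/v)|\le L$, so $F/F_{1/2}=1+O(L)$.

Finally, consider the minimal expected number of errors until time $t$,
\[
\NE_t:=\inf_{p_1,\dots,p_t}\sum_{s=1}^t\tE_s .
\]
Peres et al.~\cite[Section~3]{PRSS} conjectured that in their model $\NE_t/\log t$ converges to a limit in $(0,\kappa_\star)$.

\begin{theorem}\label{thm:NE}
Let $k=2$, and let $\Gamma:=-\log\min_{\lambda\in[0,1]}\sum_z\mu_1(z)^\lambda\mu_2(z)^{1-\lambda}$. Then
\[
\NE_t=\frac{\rho}{\Gamma}\left(\log t-\frac32\log\log t\right)+O(1),\qquad\text{and}\qquad 0<\frac\rho\Gamma<\kappa .
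\]
In particular, the conjecture holds, and the limit is $\frac{b}{a+b}\big/\log\frac{a+b}{2\sqrt{ab}}$.
\end{theorem}

\subsection{Heuristic explanation of the integral test}\label{sec:heuristics}

Let $M_t:=\sum_{s\le t}p_s$. While the Bayesians herd on $j$, each guess $z\ne j$ appears roughly as a Poisson process of rate $\mu_\theta(z)$ on the clock $M_t$. A test of $i$ against $j$ based on these processes has error exponent $f^j_{ij}(\lambda_{ij})$, and the hardest pair gives $e^{-FM_t}$.

On the histories responsible for this error, the log-likelihood ratio looks like a random walk with no drift that ends near zero. It must also avoid zero on the way, since near zero the Bayesians start to use their signals, which quickly supplies more information. A ballot theorem gives such paths probability of order $M_t^{-3/2}$. With $N_t:=FM_t$ we therefore expect
\[
\tE_t\approx\kappa\,\frac{dN_t}{dt}+\Theta\bigl(N_t^{-3/2}e^{-N_t}\bigr).
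\]
Under the constraint $\tE_t\le g_t$, errors by Bayesians leave less room for revealers, which in turn causes more errors by Bayesians. Condition~\eqref{eq:test} says that this feedback does not blow up.

When only the total number of errors matters, it is better to take $p_t\in\{0,1\}$. Revealers who agree with the herd are then visible, and the exponent improves from $F$ to $\Gamma$. Placing a Bayesian between consecutive revealers retains the factor $M_t^{-3/2}$.

\subsection{Related work}\label{sec:related}

The closest work is~\cite{PRSS}, and we use two of its ideas: fractional moments of likelihood ratios for upper bounds, and a change of measure that removes the drift for lower bounds. There the error of a Bayesian is estimated up to a factor $t^{o(1)}$, whereas the integral test needs it up to a constant factor. With three or more states there is a further difficulty, as the players may herd on a state that is neither of the two being compared.

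Huleihel and Shayevitz~\cite{HS} treat another question from~\cite{PRSS}, in which the players have wrong beliefs about the policy. Earlier, Bernardo and Welch~\cite{BW} studied overconfident agents as a source of information, and Sgroi~\cite{Sgroi} studied ``guinea pigs'', initial agents who are made to follow their signals. The policy behind Theorem~\ref{thm:NE} alternates guinea pigs with Bayesians. With signals of unbounded strength, learning occurs without revealers~\cite{SS}. In that setting Rosenberg and Vieille~\cite{RV} characterize when the expected number of errors is finite, and Brandl, Huang, and Jain~\cite{BHJ} study whether a planner can make it finite. See~\cite{BHTW} for a survey.

The quantity $\Gamma$ is the Chernoff information~\cite{Chernoff}, and $\max_\lambda f^j_{ij}(\lambda)$ is its Poisson analogue, called the Chernoff--Hellinger divergence by Abbe and Sandon~\cite{AS}. The exponent $3/2$ is familiar from ballot theorems~\cite{ABR}. We obtain it from sub- and supersolutions built on the heat equation on a half-line, in the spirit of the treatment of Bramson's logarithmic correction by Hamel, Nolen, Roquejoffre, and Ryzhik~\cite{HNRR}. All estimates that we need are proved below.

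\section{Proofs of Theorems~\ref{thm:test}, \ref{thm:general}, and~\ref{thm:NE}}\label{sec:proofs}

Let $R_t$ be the error probability of the MAP estimator based on $Z_1,\dots,Z_t$. It is positive and nonincreasing in $t$. Let $B_t$ be the error probability of the MAP estimator based on $Z_1,\dots,Z_{t-1},X_t$. Then
\begin{equation}\label{eq:decomp}
\tE_t=\rho p_t+(1-p_t)B_t,\qquad \Bigl(\min_{i,x}\varphi_i(x)\Bigr)R_{t-1}\le B_t\le R_{t-1}.
\end{equation}
For the lower bound on $B_t$, count only the errors made when $X_t$ takes one fixed value.

The next lemma contains all that we need about $R_t$. Throughout, $c$ and $C$ denote positive constants that may change from line to line. In parts (a)--(c) they may depend on the policy.

\begin{lemma}\label{lem:main}
Recall that $M_t=\sum_{s\le t}p_s$.
\begin{enumerate}[(a)]
\item In a regular model, if $\sum_t p_t^2<\infty$, then $R_t\le C(1+M_t)^{-3/2}e^{-FM_t}$.
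\item In every model, if $\sum_t p_t^2<\infty$, then $R_t\ge c(1+M_t)^{-3/2}e^{-FM_t}$.
\item Let $F':=F_{1/2}$ if $r$ is a maximum likelihood rule, and $F':=F_{1/2}/4$ otherwise. If $p_t\to0$ and $\eps\in(0,1)$, then $R_t\le C_\eps e^{-(1-\eps)F'M_t}$.
\item If $k=2$ and $p_s=\mathbf 1_{\{s\text{ even}\}}$, then $R_{2n}\le C(1+n)^{-3/2}e^{-\Gamma n}$.
\item If $k=2$, then $R_t\ge c(1+M_t)^{-3/2}e^{-\Gamma M_t}$ for every policy, with $c$ independent of the policy.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Let $a_t:=G_t^{-3/2}e^{-G_t}$, and note that $G_t\to\infty$.

Suppose that the model is regular and $\sum a_t<\infty$. As $a_t$ is decreasing, $a_t=o(1/t)=o(g_t)$. So we can choose $\omega_t\to\infty$ with $0\le\omega_ta_t\le g_t$ and $\sum\omega_ta_t<\infty$. Let $p_t:=\min\{1,(g_t-\omega_ta_t)/\rho\}$. Then $\sum p_t^2<\infty$ and $FM_t=G_t+O(1)$, so Lemma~\ref{lem:main}(a) gives $R_{t-1}\le Ca_t$. By~\eqref{eq:decomp},
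\[
\tE_t\le g_t-\omega_ta_t+Ca_t\le g_t\qquad\text{for all large }t.
\]

Conversely, suppose that in some model $\tE_t\le g_t$ for all large $t$. Then $\rho p_t\le g_t$ for large $t$, so $\sum p_t^2<\infty$. Put $\Delta_t:=G_t-FM_t$. For large $t$,~\eqref{eq:decomp} gives
\[
\kappa(\Delta_t-\Delta_{t-1})=g_t-\rho p_t\ge(1-p_t)B_t\ge cR_t .
\]
Thus $\Delta_t$ is eventually increasing, and $FM_t\le G_t+O(1)$. Lemma~\ref{lem:main}(b) now yields $R_t\ge ca_te^{\Delta_t}$. Therefore, for large $t$,
\[
ca_t\le e^{-\Delta_t}(\Delta_t-\Delta_{t-1})\le e^{-\Delta_{t-1}}-e^{-\Delta_t}.
\]
The right side telescopes, which proves~\eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $\gamma<\kappa$ the sequence $g_t=\gamma/t$ violates~\eqref{eq:test}, which gives the lower bound. For the upper bound take $p_t=\min\{1,\gamma/t\}$ with $\gamma>1/F'$. Lemma~\ref{lem:main}(c) gives $R_t=o(1/t)$, so $t\tE_t\to\rho\gamma$. Finally, a nonnegative concave function on $[0,1]$ is at most twice its value at $1/2$, so $F\le2F_{1/2}$.
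\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NE}]
We have $\Gamma>1-e^{-\Gamma}=\max_\lambda\sum_zh_\lambda(\mu_1(z),\mu_2(z))\ge F$, so $\rho/\Gamma<\kappa$. For large $t$ let $n:=\lceil(\log t-\frac32\log\log t)/\Gamma\rceil$. Then $t(1+n)^{-3/2}e^{-\Gamma n}$ is bounded away from $0$ and $\infty$.

Let $p_s=1$ for even $s\le2n$ and $p_s=0$ otherwise. By~\eqref{eq:decomp} and Lemma~\ref{lem:main}(d),
\[
\NE_t\le\rho n+2\sum_{l=0}^{n-1}R_{2l}+tR_{2n}=\rho n+O(1).
\]
For an arbitrary policy,~\eqref{eq:decomp} gives $\sum_{s\le t}\tE_s\ge\rho M_t+c(t-M_t)R_t$. This is at least $\rho n$ if $M_t\ge n$. If $M_t=n-d$ with $d>0$, then by Lemma~\ref{lem:main}(e) it is at least $\rho n-\rho d+ce^{\Gamma d}\ge\rho n-O(1)$.
\end{proof}

It remains to prove Lemma~\ref{lem:main}. Section~\ref{sec:map} describes one step of the process, and Section~\ref{sec:walk} states two random walk estimates. Parts (a), (c), and (d) are proved in Section~\ref{sec:upper}, and parts (b) and (e) in Section~\ref{sec:lower}.

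\subsection{The MAP estimator}\label{sec:map}

A \emph{history} is a sequence $(z_1,\dots,z_t)$ of guesses that has positive probability. Its \emph{weights} are
\[
w_i:=\p(\theta=i,\,Z_1=z_1,\dots,Z_t=z_t)>0,\qquad i\in[k].
\]
For a function $W$ of the weight vector, write $\langle W\rangle_t$ for the sum of $W(w)$ over all histories of length $t$. Then $R_t=\langle\err\rangle_t$, where $\err(w):=\sum_iw_i-\max_iw_i$ satisfies
\begin{equation}\label{eq:err}
\max_{i<j}\min\{w_i,w_j\}\le\err(w)\le\sum_{i<j}\min\{w_i,w_j\}.
\end{equation}

Fix a history, and let $p$ be the revealing probability of the next player. As a Bayesian she would guess $\beta(x)$ on signal $x$, where $\beta(x)$ maximizes $i\mapsto w_i\varphi_i(x)$. In state $i$ her guess has law
\[
q_i(z)=(1-p)\varphi_i(\beta^{-1}(z))+p\mu_i(z).
\]
After the guess $z$ the weights become $w^z:=(w_iq_i(z))_{i\in[k]}$. The laws $q_i$ have a common support, to which sums over $z$ are restricted. On it, $|\log(q_i(z)/q_j(z))|\le L$.

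We call the history a \emph{cascade on $m$} if $\beta\equiv m$, and \emph{active} if $\beta$ is not constant. A history with $w_m>e^Lw_i$ for all $i\ne m$ is a cascade on $m$. In any cascade on $m$ we have $w_m\varphi_m(x)\ge w_i\varphi_i(x)$ for all $i$ and $x$. Taking nonnegative combinations over $x$ gives
\begin{equation}\label{eq:leader}
w_m\ge w_i\quad\text{and}\quad w^z_m\ge w^z_i\qquad\text{for all } i,z.
\end{equation}
Also $q_i=(1-p)\delta_m+p\mu_i$ in such a cascade, so
\begin{equation}\label{eq:small}
q_i(z)\le p\ \text{ for } z\ne m,\qquad |\log(q_i(m)/q_j(m))|\le Cp,
\end{equation}
and
\begin{equation}\label{eq:affinity}
\sum_zq_i(z)^\lambda q_j(z)^{1-\lambda}=1-\sum_zh_\lambda(q_i(z),q_j(z))=1-pf^m_{ij}(\lambda)-p^2\nu(p,\lambda).
\end{equation}
Here $p^2\nu(p,\lambda):=h_\lambda(q_i(m),q_j(m))$ vanishes to second order at $p=0$, and vanishes identically if $m$ is not in the range of $r$. The function $\nu$ is smooth on $[0,1]^2$, nonnegative, concave in $\lambda$, and zero for $\lambda\in\{0,1\}$.

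Our potentials are built from pairs of states. Given exponents $\alpha_{ij}\in(0,1)$ with $\alpha_{ij}+\alpha_{ji}\ge1$, define
\[
V_{ij}(w)=V_{ji}(w):=\min\bigl\{w_i^{\alpha_{ij}}w_j^{1-\alpha_{ij}},\ w_j^{\alpha_{ji}}w_i^{1-\alpha_{ji}}\bigr\}.
\]
This lies between $w_i$ and $w_j$. The ratio of the first entry to the second is $(w_i/w_j)^{\alpha_{ij}+\alpha_{ji}-1}$, so the first entry is the minimum when $w_i\le w_j$. Consequently,
\begin{equation}\label{eq:pair}
V_{ij}(w^z)\le V_{ij}(w)\,q_i(z)^{\alpha_{ij}}q_j(z)^{1-\alpha_{ij}}\qquad\text{if } w_i\le w_j .
\end{equation}

\begin{lemma}\label{lem:active}
Let $V:=\sum_{i<j}K_{ij}V_{ij}$ with fixed exponents as above and fixed $K_{ij}>0$. There are $\eta,\bar p>0$ such that $\sum_zV(w^z)\le(1-\eta)V(w)$ whenever the history is active and $p\le\bar p$.
\end{lemma}

\begin{proof}
Let $J$ be the range of $\beta$, so that $|J|\ge2$. We claim that the laws $\varphi_i\circ\beta^{-1}$, $i\in J$, are not all equal. Suppose that they are. For $i,j\in J$, summing $w_i\varphi_i(x)\ge w_j\varphi_j(x)$ over $x\in\beta^{-1}(i)$ gives $w_i\ge w_j$. By symmetry $w_i=w_j$, so each of the summed inequalities is an equality, and $\varphi_j=\varphi_i$ on $\beta^{-1}(i)$. As $i,j\in J$ were arbitrary, the laws $\varphi_j$, $j\in J$, coincide. This is impossible, since the $\mu_j$ are distinct.

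Choose $i,j\in J$ with $\varphi_i\circ\beta^{-1}\neq\varphi_j\circ\beta^{-1}$ and $w_i\le w_j$. There are finitely many maps $\beta$, so $\sum_zq_i(z)^{\alpha_{ij}}q_j(z)^{1-\alpha_{ij}}\le1-c$ for all small $p$, uniformly in the history. By~\eqref{eq:pair}, $\sum_zV_{ij}(w^z)\le(1-c)V_{ij}(w)$. Since $i,j\in J$, both $w_i$ and $w_j$ are at least $e^{-L}\max_lw_l$, and so $V_{ij}(w)\ge cV(w)$. The remaining terms of $V$ do not increase, by~\eqref{eq:pair} and H\"older's inequality.
\end{proof}

\subsection{Two random walk estimates}\label{sec:walk}

For $A,\tau>0$ and $x\in\mathbb R$, let
\[
\psi^\pm_\tau(x):=\tau^{-3/2}\Bigl(xe^{-x^2/(2\tau)}\pm A\,(1+x^2/\tau)^{-2}\Bigr).
\]
The first summand solves the heat equation. The second absorbs the discretization error and makes $\log\psi^+$ nearly flat. The following two lemmas are proved in Appendix~\ref{sec:aux}.

\begin{lemma}\label{lem:barrier}
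Fix $L,\delta>0$. If $A$ is large enough and then $T$ is large enough, there is $C$ such that the following hold for all $\tau\ge T$.
\begin{enumerate}[(i)]
\item For $x\ge-L$ we have $\psi^+_\tau(x)\ge\tau^{-3/2}(1+x^2/\tau)^{-2}$, $|\partial_x\log\psi^+_\tau(x)|\le\delta$, and $|\partial_\tau\log\psi^+_\tau(x)|\le\delta$.
\item If $x\ge0$ and $\xi$ is a random variable with $|\xi|\le L$, mean $0$, and variance $v$, then
\[
\E\,\psi^+_\tau(x+\xi)\le e^{Cv\tau^{-3/2}}\psi^+_{\tau+v}(x),\qquad
\E\,[\psi^-_\tau(x+\xi)]_+\ge e^{-Cv\tau^{-3/2}}[\psi^-_{\tau+v}(x)]_+ .
\]
\end{enumerate}
\end{lemma}

The errors in (ii) have a bounded product. Indeed, if $0\le v_s\le T$ and $\tau_s:=T+v_{s+1}+\dots+v_n$, then $\tau_s\ge\tau_{s-1}/2$, and so
\begin{equation}\label{eq:summable}
\sum_{s=1}^nv_s\tau_s^{-3/2}\le2^{3/2}\int_T^\infty\tau^{-3/2}\,d\tau<\infty .
\end{equation}

\begin{lemma}\label{lem:ballot}
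For every $L$ there is $H>0$ with the following properties. Let $\xi_1,\dots,\xi_n$ be adapted to a filtration $(\cF_s)$. Suppose that $\xi_s$ is independent of $\cF_{s-1}$, with $|\xi_s|\le L$, mean $0$, and variance $v_s$. Let $S_s:=\xi_1+\dots+\xi_s$ and
\[
\cB:=\{S_s\ge-H\text{ for all } s\le n,\ \text{ and } S_n\le H\}.
\]
\begin{enumerate}[(i)]
\item $\p(\cB)\ge c(1+\sum_sv_s)^{-3/2}$.
\item Let $\delta>0$. Suppose that $U_s>0$ are bounded and adapted, and that
\[
\E\bigl[U_s-1+\delta|U_s-1||\xi_s|\bigm|\cF_{s-1}\bigr]\le a_s
\]
for deterministic $a_s\ge0$. Then $\E[\prod_sU_s\mid\cB]\le C_\delta\exp(2\sum_sa_s)$.
\item Let $\eps>0$, let $\gamma_s\in[-1,1]$ be deterministic, and let $\cB'\subseteq\cB$ satisfy $\p(\cB'\mid\cB)\ge1/2$. Then
\[
\E\Bigl[\exp\Bigl(\sum_s\gamma_s\xi_s\Bigr)\Bigm|\cB'\Bigr]\ge c_\eps\exp\Bigl(-\eps\sum_s|\gamma_s|v_s\Bigr).
\]
\end{enumerate}
The constants depend only on $L$ and on their subscripts.
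\end{lemma}

\subsection{Upper bounds}\label{sec:upper}

\begin{proof}[Proof of Lemma~\ref{lem:main}(a)]
Take $\alpha_{ij}=\lambda_{ij}$, which is allowed by~\eqref{eq:regular}, and $K_{ij}=1$. Let $\sigma_{ij}>0$ be given by $\sigma_{ij}^2=-(f^j_{ij})''(\lambda_{ij})$. For a pair labeled so that $w_i\le w_j$, put
\[
x_{ij}(w)=x_{ji}(w):=\sigma_{ij}^{-1}\log(w_j/w_i)\ge0 .
\]
This defines a Lipschitz function of $\log(w_j/w_i)\in\mathbb R$. Apply Lemma~\ref{lem:barrier} with $2L/\min\sigma_{ij}$ in place of $L$, with $T\ge1$, and with a small $\delta\le 1$ to be chosen. Define
\[
W_\tau(w):=\sum_{i<j}V_{ij}(w)\,\psi^+_\tau(x_{ij}(w)).
\]
We claim that for all small enough $p$, all $\tau\ge T$, and every history,
\begin{equation}\label{eq:step}
\sum_zW_\tau(w^z)\le\exp\bigl(-Fp+Cp^2+Cp\tau^{-3/2}\bigr)W_{\tau+p}(w).
\end{equation}
Below, $C_0$ denotes constants that depend on the model but not on $\delta$. By Lemma~\ref{lem:barrier}(i),
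\begin{equation}\label{eq:lip}
\psi^+_\tau(x_{ij}(w^z))\le\exp\Bigl(C_0\delta\Bigl|\log\frac{q_j(z)}{q_i(z)}\Bigr|+\delta p\Bigr)\psi^+_{\tau+p}(x_{ij}(w)).
\end{equation}

If the history is active, then~\eqref{eq:lip} and Lemma~\ref{lem:active} bound the left side of~\eqref{eq:step} by $(1-\eta)e^{C_0\delta}W_{\tau+p}(w)$. This suffices when $\delta$ and $p$ are small.

Now let the history be a cascade on $m$. We check~\eqref{eq:step} for each pair separately. Label the pair so that $w_i\le w_j$. If the pair contains $m$, then by~\eqref{eq:leader} we may take $j=m$. Write $\ell(z):=q_i(z)^{\lambda_{ij}}q_j(z)^{1-\lambda_{ij}}$ and $x:=x_{ij}(w)$.

\emph{Pairs that do not contain $m$.} By~\eqref{eq:small}, $\sum_z\ell(z)|\log(q_j(z)/q_i(z))|\le C_0p$. Hence~\eqref{eq:affinity}, \eqref{eq:pair}, and~\eqref{eq:lip} give
\[
\sum_zV_{ij}(w^z)\psi^+_\tau(x_{ij}(w^z))\le\bigl(1-pf^m_{ij}(\lambda_{ij})+C_0\delta p\bigr)V_{ij}(w)\psi^+_{\tau+p}(x).
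\]
By regularity, the first factor is at most $1-Fp$ if $\delta$ is small. We now fix $\delta$.

\emph{Pairs with $j=m$.} By~\eqref{eq:leader} the order of the two weights is preserved. So $x_{ij}(w^z)=x+\xi(z)$, where $\xi(z):=\sigma_{ij}^{-1}\log(q_j(z)/q_i(z))$. Evaluating~\eqref{eq:affinity} and its first two derivatives in $\lambda$ at $\lambda_{ij}$ gives
\[
1-O(p)\le\sum_z\ell(z)\le1-Fp,\qquad\sum_z\ell(z)\xi(z)=O(p^2),\qquad\sum_z\ell(z)\xi(z)^2=p+O(p^2).
\]
Thus, under the probability law proportional to $\ell$, the variable $\xi$ has mean $O(p^2)$ and variance $p+O(p^2)$. Apply Lemma~\ref{lem:barrier}(ii) to $\xi-\E\xi$, and absorb the two $O(p^2)$ discrepancies by Lemma~\ref{lem:barrier}(i). This gives
\[
\sum_z\ell(z)\psi^+_\tau(x+\xi(z))\le(1-Fp)\,e^{Cp^2+Cp\tau^{-3/2}}\psi^+_{\tau+p}(x).
\]
Together with~\eqref{eq:pair}, this completes the proof of~\eqref{eq:step}.

Fix $t_0$ such that~\eqref{eq:step} applies to $p_s$ for all $s>t_0$. For $t\ge t_0$, iterate it with $\tau_s=T+M_t-M_s$. By~\eqref{eq:summable} and $\sum p_s^2<\infty$,
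\[
\langle W_T\rangle_t\le C\langle W_{T+M_t-M_{t_0}}\rangle_{t_0}\,e^{-FM_t}\le C(1+M_t)^{-3/2}e^{-FM_t}.
\]
The last step uses that there are finitely many histories of length $t_0$, and that $\psi^+_\tau(x)\le\tau^{-3/2}(x+A)$ for $x\ge0$. Finally, if $w_i\le w_j$ and $x=x_{ij}(w)$, then
\[
V_{ij}(w)\psi^+_T(x)\ge cw_ie^{(1-\lambda_{ij})\sigma_{ij}x}(1+x)^{-4}\ge cw_i .
\]
So $W_T\ge c\cdot\err$ by~\eqref{eq:err}, and the bound on $R_t$ follows.
\end{proof}

Without regularity, a cascade on $m$ may hide most of the difference between two other states. We then charge that pair to a pair that contains $m$, and the point of the next proof is that these charges form no cycle.

\begin{proof}[Proof of Lemma~\ref{lem:main}(c)]
Take $\alpha_{ij}=1/2$, so that $V_{ij}(w)=\sqrt{w_iw_j}$. Let
\[
d_z(i,j):=h_{1/2}(\mu_i(z),\mu_j(z))=\tfrac12\Bigl(\sqrt{\mu_i(z)}-\sqrt{\mu_j(z)}\Bigr)^2,
\]
and call $d(i,j):=\max\{d_i(i,j),d_j(i,j)\}$ the \emph{rank} of the pair $\{i,j\}$. The definition of $F_{1/2}$ gives $\sum_zd_z(i,j)\ge F_{1/2}+d(i,j)$. Hence, for every $m$,
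\begin{equation}\label{eq:rank}
d_m(i,j)\ge F_{1/2}-f^m_{ij}(1/2)+d(i,j).
\end{equation}
Call $\{i,j\}$ \emph{slow for $m$} if $f^m_{ij}(1/2)<F'$. Such a pair does not contain $m$. We claim that one of $\{i,m\}$ and $\{j,m\}$ then has strictly larger rank than $\{i,j\}$.

If $r$ is a maximum likelihood rule, then~\eqref{eq:rank} gives $d_m(i,j)>d(i,j)$. Also $\mu_m(m)\ge\max\{\mu_i(m),\mu_j(m)\}$, so $\max\{d_m(i,m),d_m(j,m)\}\ge d_m(i,j)$, and the claim follows. For other $r$ we have $d(i,j)\le f^m_{ij}(1/2)<F_{1/2}/4$, so~\eqref{eq:rank} gives $d_m(i,j)>4d(i,j)$. The triangle inequality gives $\max\{d_m(i,m),d_m(j,m)\}\ge d_m(i,j)/4$, and the claim follows again.

Choose the coefficients $K_{ij}$ as a function of the rank, so that each strict increase in rank multiplies the coefficient by at least $k^2/\eps$. In a cascade on $m$ we have $V_{ij}\le\min\{V_{im},V_{jm}\}$ for $m\notin\{i,j\}$, by~\eqref{eq:leader}. So each slow pair contributes at most $\eps V/k^2$ to $V=\sum_{i<j}K_{ij}V_{ij}$, and the other pairs together contribute at least $(1-\eps)V$. By~\eqref{eq:affinity},
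\[
\sum_zV(w^z)\le\bigl(1-(1-\eps)F'p\bigr)V(w).
\]
By Lemma~\ref{lem:active} this also holds in active histories, once $p$ is small. Iterating from a large $t_0$ and using $\err\le CV$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}(d)]
Let $\lambda\in(0,1)$ attain the minimum in the definition of $\Gamma$. Under the probability law $e^\Gamma\mu_1^\lambda\mu_2^{1-\lambda}$, the variable $\log(\mu_2/\mu_1)$ has mean zero and some variance $v>0$. Take $\alpha_{12}=\lambda$ and $\alpha_{21}=1-\lambda$, so that $V_{12}=w_1^\lambda w_2^{1-\lambda}$, and let
\[
W_\tau(w):=V_{12}(w)\,\psi^+_\tau\bigl(|\log(w_2/w_1)|\bigr).
\]
Consider a round, consisting of a Bayesian followed by a revealer. We claim that for $\tau\ge T$ the sum of $W_\tau$ over the outcomes of the round is at most $\exp(-\Gamma+Cv\tau^{-3/2})W_{\tau+v}(w)$.

If the round starts in a cascade, the Bayesian leaves the weights unchanged, and the revealer preserves their order as in~\eqref{eq:leader}. The claim is then Lemma~\ref{lem:barrier}(ii) with $\xi=\pm\log(\mu_2/\mu_1)$. If the round starts in an active history, the Bayesian multiplies the sum of $V_{12}$ by at most $1-\eta$, by Lemma~\ref{lem:active}, and the revealer multiplies it by $e^{-\Gamma}$. The factor $\psi^+$ changes by at most $e^{\delta(2L+v)}$, so the claim holds if $\delta$ is small.

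Iterating and using~\eqref{eq:summable} gives $\langle W_T\rangle_{2n}\le Ce^{-\Gamma n}W_{T+nv}(\pi)\le C(1+n)^{-3/2}e^{-\Gamma n}$. As in part (a), $W_T\ge c\cdot\err$.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}

Both lower bounds come from histories that stay in one cascade. Fix $i\ne j$. For $p\in[0,1]$ and $m\in[k]$, let $q^p_m:=(1-p)\delta_j+p\mu_m$ be the law of a guess in state $m$ during a cascade on $j$. Let $\lambda(p)\in(0,1)$ maximize the function $f^j_{ij}(\lambda)+p\nu(p,\lambda)$ from~\eqref{eq:affinity}. This function is smooth, and its second derivative in $\lambda$ is at most $-c$. Hence $\lambda(p)$ is Lipschitz on $[0,1]$. Define $\Gamma(p)\in[0,L]$ so that
\[
\wt q^{\,p}:=e^{\Gamma(p)}(q^p_i)^{\lambda(p)}(q^p_j)^{1-\lambda(p)}
\]
is a probability law.

Fix $t_0\le t$. Under $\wt\p$, let $z_s$, $t_0<s\le t$, be independent with laws $\wt q^{\,p_s}$, and put
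\[
\xi^m_s:=\log\frac{q^{p_s}_j(z_s)}{q^{p_s}_m(z_s)},\qquad m\ne j.
\]
Then $|\xi^m_s|\le L$, and $\wt\E(\xi^m_s)^2\le Cp_s$ by~\eqref{eq:small}. The choice of $\lambda(p)$ gives $\wt\E\xi^i_s=0$. Moreover,
\begin{equation}\label{eq:RN}
q^{p_s}_i(z_s)=\wt q^{\,p_s}(z_s)\exp\bigl(-\Gamma(p_s)-(1-\lambda(p_s))\xi^i_s\bigr).
\end{equation}
Let $\cB$ be the event of Lemma~\ref{lem:ballot} for the sequence $(\xi^i_s)$. For $D\ge H$, let $\cB'\subseteq\cB$ be the event that, in addition, all partial sums of $(\xi^m_s)$ are at least $-D$, for every $m\ne j$.

\begin{lemma}\label{lem:stay}
Suppose that $\wt\p(\cB'\mid\cB)\ge1/2$, and consider a history of length $t_0$ with $w_j>e^{D+L}w_m$ for all $m\ne j$. For any $\eps>0$ and $\bar\lambda\in[0,1]$, its continuations contribute at least
\[
c_\eps w_i(1+M_t)^{-3/2}\exp\Bigl(-\sum_{s=t_0+1}^t\bigl[\Gamma(p_s)+\eps p_s|\lambda(p_s)-\bar\lambda|\bigr]\Bigr)
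\]
to $R_t=\langle\err\rangle_t$. Here $c_\eps>0$ depends only on $\eps$ and the model.
\end{lemma}

\begin{proof}
Take a continuation $(z_s)$ in $\cB'$. By induction on $s$, the weight of $j$ stays more than $e^L$ times every other weight, so the history remains a cascade on $j$, and the weights evolve according to the laws $q^{p_s}_m$. By~\eqref{eq:err}, this continuation contributes at least $w_i\prod_sq^{p_s}_i(z_s)$. On $\cB'$ we have
\[
-\sum_s(1-\lambda(p_s))\xi^i_s\ge-H+\sum_s(\lambda(p_s)-\bar\lambda)\xi^i_s .
\]
Now sum over $\cB'$ using~\eqref{eq:RN}, and apply parts (i) and (iii) of Lemma~\ref{lem:ballot} with $v_s\le Cp_s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}(b)]
Let $(i,j)$ attain the minimum that defines $F$, and let $\lambda:=\lambda_{ij}=\lambda(0)$. By~\eqref{eq:affinity}, $\Gamma(p)=Fp+O(p^2)$.

We first show that under $\wt\p$ every third state falls behind $j$. Let $\cZ$ be the range of $r$ with $j$ removed, and let $y:=\mu_i^\lambda\mu_j^{1-\lambda}$ on $\cZ$. For a positive vector $\mu$ on $\cZ$ put
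\[
I(\mu):=\sum_{z\in\cZ}\Bigl(y(z)\log\frac{y(z)}{\mu(z)}-y(z)+\mu(z)\Bigr).
\]
This is nonnegative and vanishes only at $\mu=y$. As $p\to0$, we have $\wt q^{\,p}(z)=py(z)+O(p^2)$ for $z\in\cZ$, and $\log(q^p_j(j)/q^p_m(j))=p\sum_{z\in\cZ}(\mu_m(z)-\mu_j(z))+O(p^2)$. Hence
\begin{equation}\label{eq:drift}
\sum_z\wt q^{\,p}(z)\log\frac{q^p_j(z)}{q^p_m(z)}=p\bigl(I(\mu_m)-I(\mu_j)\bigr)+O(p^2).
\end{equation}
For $m=i$ the left side vanishes, so $I(\mu_i)=I(\mu_j)$. Directly from the definitions,
\begin{equation}\label{eq:identity}
\alpha I(\mu_m)+(1-\alpha)I(\mu_j)=f^j_{mj}(\alpha)+I(\mu_m^\alpha\mu_j^{1-\alpha}).
\end{equation}
With $m=i$ and $\alpha=\lambda$, this gives $I(\mu_i)=I(\mu_j)=F$.

Now let $m\notin\{i,j\}$ and $\alpha=\lambda_{mj}$. Then~\eqref{eq:identity} gives $I(\mu_m)\ge F$. Equality would force $\mu_m^\alpha\mu_j^{1-\alpha}=y$, that is, $\mu_m=\mu_i^\gamma\mu_j^{1-\gamma}$ on $\cZ$ with $\gamma=\lambda/\alpha>\lambda$. The function $\gamma\mapsto I(\mu_i^\gamma\mu_j^{1-\gamma})$ is strictly convex with its minimum at $\lambda$, so on $(\lambda,\infty)$ it equals $F$ only at $\gamma=1$. We would get $\mu_m=\mu_i$ on $\cZ$, and hence everywhere, which is excluded. So $I(\mu_m)>F$, and by~\eqref{eq:drift} we have $\wt\E\xi^m_s\ge cp_s$ for all $s>t_0$ if $t_0$ is large.

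Next we verify the hypothesis of Lemma~\ref{lem:stay}. For $m\notin\{i,j\}$ and $\delta\in(0,1]$, let $U_s:=e^{-\delta\xi^m_s}$ up to and including the first time that a partial sum of $(\xi^m_s)$ is below $-D$, and let $U_s:=1$ afterwards. The expression $U_s-1+\delta|U_s-1||\xi^i_s|$ vanishes after that time. Until then, its conditional expectation is at most $(-c\delta+C\delta^2)p_s$, which is nonpositive for a small fixed $\delta$. By Lemma~\ref{lem:ballot}(ii) with $a_s=0$ and Markov's inequality,
\[
\wt\p\bigl(\text{some partial sum of }(\xi^m_s)\text{ is below }-D\bigm|\cB\bigr)\le C_\delta e^{-\delta D}.
\]
So we can fix $D$, depending only on the model, such that $\wt\p(\cB'\mid\cB)\ge1/2$ for all large $t_0$ and all $t\ge t_0$.

If $R_t$ does not tend to $0$, then by monotonicity there is nothing to prove. Otherwise fix a large $t_0$ with $R_{t_0}<e^{-D-L}\pi_j$. Then some history of length $t_0$ has $w_j>e^{D+L}w_m$ for all $m\ne j$. Indeed, if none did, then~\eqref{eq:err} would give $\err(w)\ge e^{-D-L}w_j$ for every history, and so $R_{t_0}\ge e^{-D-L}\pi_j$.

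Apply Lemma~\ref{lem:stay} to this history with $\eps=1$ and $\bar\lambda=\lambda(0)$. Each bracket in the exponent is $Fp_s+O(p_s^2)$, and the claimed bound follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}(e)]
Let $(i,j)$ be either ordering of the two states. There is no third state, so $\cB'=\cB$ for $D:=\max\{H,|\log(\pi_1/\pi_2)|\}$. By concavity of the weighted geometric mean,
\[
e^{-\Gamma(p)}\ge1-p+p\sum_z\mu_i(z)^{\lambda(p)}\mu_j(z)^{1-\lambda(p)}\ge1-p+pe^{-\Gamma}.
\]
The function $p\mapsto-\log(1-p+pe^{-\Gamma})$ equals $0$ at $p=0$ and $\Gamma$ at $p=1$, and its second derivative is at least $(1-e^{-\Gamma})^2$. Hence $\Gamma(p)\le\Gamma p-cp(1-p)$. Since $\lambda(p)$ is Lipschitz, there is $\eps>0$ such that
\begin{equation}\label{eq:slack}
\Gamma(p)+\eps p|\lambda(p)-\lambda(1)|\le\Gamma p\qquad\text{for all } p\in[0,1].
\end{equation}

Stop each history the first time that $|\log(w_1/w_2)|>D+L$, or at time $t$ if this has not happened. The sum of $w_1+w_2$ over the stopped histories is $1$. Each of them has $|\log(w_1/w_2)|\le D+2L$, and so $\min\{w_1,w_2\}\ge c(w_1+w_2)$.

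A history stopped at time $t$ contributes $\min\{w_1,w_2\}$ to $R_t$. To a history stopped earlier we apply Lemma~\ref{lem:stay}, with $j$ the state of larger weight and $\bar\lambda=\lambda(1)$. By~\eqref{eq:slack}, its continuations contribute at least $c(w_1+w_2)(1+M_t)^{-3/2}e^{-\Gamma M_t}$. Summing over the stopped histories gives the bound, with a constant that depends only on the model.
\end{proof}

\section{Conclusions and future work}\label{sec:future}

For regular models, which include the model of~\cite{PRSS}, the achievable error curves are described by the convergence of a single series. For two states the minimal expected number of errors is determined up to a bounded term. The following questions remain open.

\begin{itemize}
\item \textbf{Models that are not regular.} We have not closed the gap in Theorem~\ref{thm:general}. Is $\kappa$ always the optimal constant? One would have to rule out that histories which move repeatedly among three or more cascades contribute more error than those which stay in one.
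\item \textbf{The number of errors with more states.} In Lemma~\ref{lem:main}(b), third states fall behind because the pair $(i,j)$ is the hardest one for small $p$. When $p_t$ ranges over all of $[0,1]$, the hardest pair may change with $t$. What is the analogue of Theorem~\ref{thm:NE} for $k\ge3$?
\item \textbf{Unbounded signals.} When likelihood ratios are unbounded, Bayesians never stop contributing information. How does the optimal policy depend on the tails of the signal distribution?
\end{itemize}

\appendix

\section{Auxiliary proofs}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:barrier}}

Write $y:=x/\sqrt\tau$ and $\Phi(y):=(1+y^2)^{-2}$. Then $\psi^\pm=u\pm A\chi$, where
\[
u_\tau(x):=\tau^{-1}ye^{-y^2/2},\qquad\chi_\tau(x):=\tau^{-3/2}\Phi(y).
\]
Take $T\ge\max\{1,L^2,A^2\}$. In this proof, implied constants depend only on $L$.

(i) For $-L\le x\le0$ we have $\Phi(y)\ge1/4$, and so $u\ge-4L\chi$. For $x\ge0$ we have $u\ge0$. Thus for large $A$ we get $\psi^+\ge A\chi/2\ge\chi$ on $x\ge-L$. Differentiation shows that $|\partial_xu|+|\partial_\tau u|=O(\chi)$ and $|\partial_x\chi|+|\partial_\tau\chi|=O(\tau^{-1/2}\chi)$. Both logarithmic derivatives of $\psi^+$ are therefore $O(A^{-1}+\tau^{-1/2})=O(A^{-1})$, and they are at most $\delta$ in absolute value for large $A$.

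(ii) We have $(\frac12\partial_x^2-\partial_\tau)u=0$ and
\[
\bigl(\tfrac12\partial_x^2-\partial_\tau\bigr)\chi=\tfrac12\tau^{-5/2}(\Phi''+y\Phi'+3\Phi)=\tfrac12\tau^{-5/2}\Phi(y)Q(y),\qquad Q(y):=\frac{-1+22y^2-y^4}{(1+y^2)^2}.
\]
Moreover,
\[
|\partial_x^3u|+|\partial_\tau^2u|=O(\tau^{-5/2}\Phi(y)),\qquad|\partial_x^3\chi|+|\partial_\tau^2\chi|=O(\tau^{-3}\Phi(y)).
\]
These bounds change by at most a constant factor when $x$ moves by at most $L$ and $\tau$ increases by at most $L^2$. Since $\E|\xi|^3\le Lv$, $v\le L^2$, and $A\tau^{-1/2}\le1$, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\E\,\psi^\pm_\tau(x+\xi)-\psi^\pm_{\tau+v}(x)=v\tau^{-5/2}\Phi(y)\Bigl(\pm\tfrac12AQ(y)+O(1)\Bigr).
\end{equation}

If $0\le y\le1/10$ or $y\ge10$, then $Q(y)\le-1/2$. For large $A$, the right side of~\eqref{eq:taylor} is then nonpositive for $\psi^+$ and nonnegative for $\psi^-$.

If $1/10\le y\le10$ and $T$ is large in terms of $A$, then $\psi^\pm_{\tau+v}(x)\ge c\tau^{-1}$. In this range~\eqref{eq:taylor} gives
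\[
\E\,\psi^\pm_\tau(x+\xi)=\bigl(1+O(Av\tau^{-3/2})\bigr)\psi^\pm_{\tau+v}(x),
\]
where the error term is at most $1/2$ in absolute value for large $T$. Both inequalities in (ii) follow, the second because $\E[Y]_+\ge[\E Y]_+$ for any random variable $Y$. \qed

\subsection{Proof of Lemma~\ref{lem:ballot}}

In each application of Lemma~\ref{lem:barrier} we take $T\ge L^2$ and put $\tau_s:=T+v_{s+1}+\dots+v_n$.

(i) Apply Lemma~\ref{lem:barrier} with $\delta=1$. Put $x_0:=2A+2$, and take $T\ge x_0^2$. Then
\[
\psi^-_\tau(x_0)\ge\tau^{-3/2}(x_0e^{-1/2}-A)\ge\tau^{-3/2}\qquad\text{for all }\tau\ge T.
\]
Consider
\[
Y_s:=[\psi^-_{\tau_s}(x_0+S_s)]_+\,\mathbf 1_{\{S_l\ge-x_0\text{ for all } l\le s\}}.
\]
Since $\psi^-$ is negative on the negative half-line, Lemma~\ref{lem:barrier}(ii) gives $\E[Y_s\mid\cF_{s-1}]\ge\exp(-Cv_s\tau_s^{-3/2})Y_{s-1}$. By~\eqref{eq:summable}, $\E Y_n\ge cY_0\ge c(1+\sum_sv_s)^{-3/2}$. The function $[\psi^-_T]_+$ is bounded and has compact support. So $Y_n\le C\mathbf 1_\cB$ if $H\ge x_0$ is large enough, which proves (i).

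(ii) By Lemma~\ref{lem:barrier}(i), applied with a smaller value of $\delta$, we can choose $A$ and $T$ such that
\[
|\psi^+_\tau(x+\xi)-\psi^+_\tau(x)|\le\delta|\xi|\psi^+_\tau(x)\qquad\text{and}\qquad\psi^+_\tau(x)\le2\psi^+_{\tau+v}(x)
\]
whenever $x\ge0$, $|\xi|\le L$, $0\le v\le L^2$, and $\tau\ge T$. Then
\[
U_s\psi^+_{\tau_s}(x+\xi_s)\le\psi^+_{\tau_s}(x+\xi_s)+\bigl(U_s-1+\delta|U_s-1||\xi_s|\bigr)\psi^+_{\tau_s}(x).
\]
By Lemma~\ref{lem:barrier}(ii), the conditional expectation of the right side is at most $\exp(Cv_s\tau_s^{-3/2}+2a_s)\psi^+_{\tau_{s-1}}(x)$. Use this with $x=H+S_{s-1}$, on the event that the walk has not yet gone below $-H$. As $\psi^+>0$ on $[-L,\infty)$, discarding the paths that go below $-H$ only decreases the expectation. By induction and~\eqref{eq:summable},
\[
\E\Bigl[\psi^+_T(H+S_n)\,\mathbf 1_\cB\prod_sU_s\Bigr]\le C_\delta e^{2\sum_sa_s}\psi^+_{\tau_0}(H)\le C_\delta e^{2\sum_sa_s}\Bigl(1+\sum_sv_s\Bigr)^{-3/2}.
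\]
On $\cB$ we have $H+S_n\in[0,2H]$, where $\psi^+_T$ is bounded away from zero. Dividing by $\p(\cB)$ and using (i) proves (ii).

(iii) Let $Y:=\sum_s\gamma_s\xi_s$ and $\delta\in(0,1]$. The variables $U_s:=e^{-\delta\gamma_s\xi_s}$ satisfy the hypothesis of (ii) with $a_s=C\delta^2|\gamma_s|v_s$, where $C$ depends only on $L$. Hence
\[
\E[e^{-\delta Y}\mid\cB']\le2C_\delta\exp\Bigl(2C\delta^2\sum_s|\gamma_s|v_s\Bigr).
\]
By Jensen's inequality, $\E[e^Y\mid\cB']\ge\E[e^{-\delta Y}\mid\cB']^{-1/\delta}$. Choosing $\delta\le\eps/(2C)$ proves (iii). \qed

\end{document}
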